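# Chiral transition in a magnetic field at finite baryon density: a cascade of Landau-level gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-flavor quark-meson model in the chiral limit and at large $N_c$, in a constant magnetic field $B$ at temperature $T$ and quark chemical potential $\mu$. All Landau levels are kept, and the neutral condensate may be any smooth periodic or quasi-periodic function along the field. For $m_\sigma\ge 2m_q$, chiral restoration is continuous at every $B$, with or without fermionic vacuum fluctuations. At densities where the symmetry is restored for $B=0$, a weak field breaks it below $T_c\simeq C(|eB|/\mu)e^{-c/|eB|}$. We determine both constants and show that the instability comes from a high Landau level. For $m_\sigma=2m_q$, and in the NJL model, we solve the nonlinear problem. The ground state is a finite-gap crystal, and there is no first-order transition at any $T>0$, $\mu$ or $B\neq0$. In a weak field the Landau levels acquire separate gaps at explicit temperatures, and the number of gaps grows at least like $3\mu^2/|eB|$ at low temperature.

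## I. Introduction

The order of the chiral transition at finite temperature and baryon density is a central question about dense QCD. A magnetic field adds a third axis to the phase diagram, which matters for magnetars and for noncentral heavy-ion collisions. Lattice simulations cannot reach high densities, so much of what is known comes from the quark-meson (QM) and Nambu–Jona-Lasinio (NJL) models. See Ref. [1] for a review.

At large $N_c$ the mesons are classical and the quarks enter through a one-loop determinant. The order of the transition can depend on whether the vacuum part of this determinant is kept [2]. Andersen and Khan [3] examined this for a constant condensate at $|eB|=5m_\pi^2$. In the chiral limit they found numerically a second-order line with the vacuum term and a first-order line without it. Other calculations with constant condensates give tricritical points [4], and sequences of first-order transitions as Landau levels are filled [5].

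A constant condensate is too restrictive at finite density. At $B=0$, modulated phases can cover the first-order line [6], and the value $m_\sigma=2m_q$ plays a special role [7]. At $B\neq0$, the asymmetric spectrum of the lowest Landau level favors a chiral spiral at any nonzero chemical potential [8,9]. A spiral multiplied by a kink crystal was studied in Ref. [10]. These more general ansätze still give first-order transitions [8,10,11].

Two works are closest to ours. Gyory and de la Incera [11] studied the spiral numerically and by a high-order Ginzburg–Landau expansion, and found a small remnant condensate at high density. Deng, Feng, Wei and Yuan [12] computed the scalar two-point function and showed that each occupied Landau level gives a logarithmic Peierls singularity. They left open which condensate these competing instabilities produce. A cascade of density-wave transitions, level by level, has also been found numerically in type-II Weyl semimetals [13].

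In this paper we minimize over all smooth quasi-periodic neutral condensates that vary along the field. We obtain four results.

1. For $m_\sigma\ge2m_q$ the transition to the symmetric phase is continuous at every field. The distinction found in Ref. [3] between the two treatments of the vacuum disappears.
2. The weak-field critical temperature at high density is given, including its prefactor, by Eq. (24).
3. For $m_\sigma=2m_q$, and in the NJL model, the ground state has finitely many gaps and the pressure is continuously differentiable for $T>0$.
4. In the same case and in a weak field, the ground state has a separate gap for each Landau level at low temperature. We give the temperatures at which the gaps open.

Finite-gap potentials were introduced into the one-dimensional Peierls problem in Refs. [14,15] and have been applied to Gross–Neveu models [16]. We combine that idea with Lifshitz–Kosevich summation [17] and with classical methods for obstacle problems [18,19].

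Section II defines the model and describes the quark spectrum. Section III gives the effective potential and its weak-field form. The four results are derived in Sec. IV, and Sec. V discusses their limits.

## II. Quark-meson model

In the chiral limit the Euclidean Lagrangian is

$$
\mathcal L=\frac Z2\left[(\partial\sigma)^2+(\partial\boldsymbol\pi)^2\right]+\frac{m^2}2(\sigma^2+\boldsymbol\pi^2)+\frac{\lambda}{24}(\sigma^2+\boldsymbol\pi^2)^2+\bar\psi\left[\gamma_\mu D_\mu-\mu\gamma_4+g(\sigma-i\gamma_5\boldsymbol\tau\cdot\boldsymbol\pi)\right]\psi ,\tag{1}
$$

with $\mu=\mu_B/3$ and $N_f=2$. The QM model has $Z=1$. The NJL model has $Z=\lambda=0$ and $m^2>0$. The field points along the $z$-axis, and we write

$$
b=|eB|,\qquad b_f=2|q_fB|,\qquad b_u=2b_d=\tfrac43 b .
$$

We set $\pi_1=\pi_2=0$ and $\Delta(z)=g(\sigma+i\pi_3)$. The background $\Delta$ is any smooth quasi-periodic function, that is, a smooth function on a torus of any dimension evaluated along a line. This includes constants and periodic functions of any period. Brackets denote the average over $z$, and $\rho=\langle|\Delta|^2\rangle$.

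The longitudinal and transverse parts of the Dirac Hamiltonian anticommute. The spectrum therefore follows from that of

$$
H=\begin{pmatrix}-i\partial_z&\Delta\\ \Delta^*&i\partial_z\end{pmatrix}.\tag{2}
$$

With a suitable orientation of the $z$-axis, a spectral value $E$ of $H$ gives the energy $E$ in the lowest Landau level and the energies $\pm\sqrt{E^2+nb_f}$ for $n\ge1$ [6,10]. Each level has degeneracy $b_f/4\pi$ per unit area.

We need some standard properties of $H$ [20,21], and recall how they arise. Let $y={\rm Im}\,\zeta>0$. Let $r=\psi_2/\psi_1$ for the solution of $H\psi=\zeta\psi$ that decays at $+\infty$, and $\tilde r=\psi_1/\psi_2$ for the solution that decays at $-\infty$. Both ratios are quasi-periodic in $z$, analytic in $\zeta$, and smaller than one in modulus. They obey

$$
r'=-2i\zeta r+i\Delta^*+i\Delta r^2,\qquad \tilde r'=2i\zeta\tilde r-i\Delta-i\Delta^*\tilde r^2 .\tag{3}
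$$

The quasimomentum $k(\zeta)=\zeta-\langle\Delta r\rangle$ satisfies

$$
{\rm Im}\,k=y\left\langle\frac{1+|r|^2}{1-|r|^2}\right\rangle\ge y,\qquad \frac{dk}{d\zeta}=\left\langle\frac{1+r\tilde r}{1-r\tilde r}\right\rangle .\tag{4}
$$

The first identity follows by averaging the logarithmic derivative of $|\psi_1|^2-|\psi_2|^2$. The second follows by averaging the $z$-derivative of $\tilde r\,\partial_\zeta r/(1-r\tilde r)$.

The second average has positive real part, and it equals $-i$ times the trace per unit length of $(H-\zeta)^{-1}$. Hence $\ell(\zeta)={\rm Im}\,k-y$ is the value per unit length of $\log|\det(H-\zeta)|$, measured relative to $\Delta=0$. Its boundary value $\ell(E)$ is the Lyapunov exponent.

Iterating Eq. (3) for large imaginary $\zeta$ gives

$$
k-\zeta=-\frac{\rho}{2\zeta}-\frac{\langle i\Delta\Delta^{*\prime}\rangle}{4\zeta^2}-\frac{\langle|\Delta'|^2+|\Delta|^4\rangle}{8\zeta^3}+O(\zeta^{-4}).
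$$

Since ${\rm Im}(k-\zeta)\ge0$, the Hamburger–Nevanlinna theorem represents $k-\zeta$ as the Cauchy transform of a positive measure with these moments. Also ${\rm Im}\,k$ increases with $y$, so ${\rm Im}\,k(E+iy)\le y_1+\rho/2y_1$ for $y\le y_1$. The measure therefore has a bounded density, and

$$
\ell(\zeta)=\frac1\pi\int dE\,\ell(E)\,{\rm Im}\frac1{E-\zeta},\qquad 0\le\ell(E)\le\sqrt{2\rho},\tag{5}
$$

$$
\frac2\pi\int\ell\,dE=\rho,\qquad \frac8\pi\int E^2\ell\,dE=\langle|\Delta'|^2+|\Delta|^4\rangle .\tag{6}
$$

Finally, define the operator

$$
(Aw)(E)=\frac1\pi\,{\rm P}\!\!\int\frac{w(E)-w(t)}{(E-t)^2}\,dt ,
$$

which is minus the $y$-derivative of the harmonic extension of $w$. The boundary value of ${\rm Re}\,dk/d\zeta$ is $\pi\mathcal N$, where $\mathcal N\ge0$ is the density of states. Thus, as distributions,

$$
A\ell=1-\pi\mathcal N\le1 .\tag{7}
$$

## III. One-loop effective potential

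We use Pauli–Villars regularization, with weights $c_j=1,-2,1$ and squared masses $j\Lambda^2$ for $j=0,1,2$. For $\omega=\pi T,3\pi T,\dots$, put

$$
W_{nj}=\sqrt{(\omega-i\mu)^2+nb_f+j\Lambda^2},\qquad {\rm Re}\,W_{nj}>0 .
$$

The lowest level contributes $\ell(iW_{00})$ to the logarithm of the determinant. A higher level contributes $\ell(iW_{n0})+\ell(iW_{n0}^*)$. The part of the lowest level that is odd in $\mu$ is finite and is not regulated. Relative to $\Delta=0$, the quark contribution is

$$
\mathcal V_q=-\frac{N_c}{2\pi}\sum_fb_f\,T\sum_{\omega>0}\Big\{\tfrac12\left[\ell(iW_{00})-\ell(iW_{00}^*)\right]+{\sum_{n,j}}'c_j\left[\ell(iW_{nj})+\ell(iW^*_{nj})\right]\Big\}.\tag{8}
$$

The prime gives $n=0$ the weight $\frac12$, and the sum over $j$ is done first. For constant $\Delta=M$ one has $\ell(iW)={\rm Re}(\sqrt{W^2+M^2}-W)$, and Eq. (8) is the determinant of Ref. [3] with our regulator.

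We insert Eq. (5) into Eq. (8) and use Eq. (6) in the tree-level terms. With $\mathcal V_0$ the potential at $\Delta=0$, this gives

$$
\boxed{\;\mathcal V[\Delta]-\mathcal V_0=\frac2\pi\int dE\,K(E)\,\ell(E)+\kappa\langle|\Delta|^4\rangle\;}\qquad \kappa=\frac{\lambda}{24g^4}-\frac{Z}{2g^2},\tag{9}
$$

where

$$
K(E)=\frac{m^2}{2g^2}+\frac{2ZE^2}{g^2}-\frac{N_c}{2\pi}\sum_fb_f\,T\sum_{\omega>0}{\rm Re}\Big[\frac{-iE/2}{W_{00}^2+E^2}+{\sum_{n,j}}'\frac{c_jW_{nj}}{W_{nj}^2+E^2}\Big].\tag{10}
$$

Equation (9) involves no expansion in the amplitude or the gradients of $\Delta$.

To check convergence, write $2W/(W^2+E^2)=\sum_\pm(W\pm iE)^{-1}$ and note that

$$
({\rm Re}\,W_{n0})^2\ge\max(\omega^2,\ \omega^2-\mu^2+nb_f).
$$

The sum over $j$ is a second difference in $W^2$, so it is $O(\Lambda^4({\rm Re}\,W_{n0})^{-5})$. The first term in the bracket is $O(\mu/\omega^2)$. Both bounds are uniform for $|{\rm Im}\,E|\le\pi T/2$, and they justify the interchange of sums and integral.

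It follows that $K$ is analytic in this strip, and continuously differentiable in $T>0$, $\mu$ and $b>0$. By dominated convergence the quark term tends to zero as $E\to\pm\infty$. In both models $K$ is therefore bounded below by a positive constant at large $|E|$, locally uniformly in the parameters.

The spiral $\Delta=Me^{2iE_0z}$ has one gap, and $\ell=\sqrt{M^2-(E-E_0)^2}$ inside it. Its potential is $\mathcal V_0+U+\kappa M^4$, where

$$
U=\frac{2M^2}\pi\int_0^\pi K(E_0+M\cos\theta)\sin^2\theta\,d\theta .\tag{11}
$$

Thus $K(E)$ is the static inverse propagator of the symmetric phase at wave number $2E$. The Taylor series of Eq. (11) reproduces the relations among Ginzburg–Landau coefficients in Ref. [11].

Integration by parts gives $\partial_M^2U-M^{-1}\partial_MU=\partial_{E_0}^2U$. At the vacuum minimum $M=m_q$, define the decay constant and the sigma curvature mass by $\partial_{E_0}^2\mathcal V=4f_\pi^2$ and $\partial_M^2\mathcal V=f_\pi^2m_\sigma^2/m_q^2$. Then

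$$
\kappa=\frac{f_\pi^2\,(m_\sigma^2-4m_q^2)}{8m_q^4}.\tag{12}
$$

So $\kappa\ge0$ means $m_\sigma\ge2m_q$, and the NJL model has $\kappa=0$.

**The weak-field limit.** This limit is not uniform in $T$, so we need error bounds. Fix $0<\mu<\Lambda$ and put $v=|E|/\mu$. In estimates we use units $\mu=1$ and take $T,b\le1$. The letters $C$ and $c$ denote positive constants independent of $E$, $T$ and $B$.

At $B=0$, the sum $b_f\sum'_n$ becomes an integral over $s=nb_f$. This integral equals $F(\omega-i\mu)$, where

$$
F(u)=-2\sum_jc_j\Big[\sqrt{u^2+j\Lambda^2}-E\arctan\frac{\sqrt{u^2+j\Lambda^2}}{E}\Big].
$$

The real part of the $\omega$-derivative of the $j=0$ term is $-2+E\sum_\pm(E\pm\mu)/[\omega^2+(E\pm\mu)^2]$. The regulator terms have bounded derivatives, and $F'=O(\omega^{-4})$ at large $\omega$. Hence ${\rm Re}\,F$ has bounded variation in $\omega$, uniformly in $E$. The Matsubara sum therefore differs from its $T=0$ integral by $O(T)$.

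Shifting the contour of that integral to the real axis gives the kernel at $T=B=0$:

$$
K_0(E)=K_{\rm vac}(E)+\frac{N_cN_f}{4\pi^2}\Big[\mu^2-E\int_0^\mu dy\,\log\Big|\frac{E+y}{E-y}\Big|\Big].\tag{13}
$$

Here $K_{\rm vac}$ is the kernel at $T=\mu=B=0$. It is even, continuous, and smooth for $E\ne0$. Note that $K_0'(E)\to+\infty$ as $E\to\mu$.

For $B\neq0$ we split the $j=0$ term of Eq. (10) as

$$
{\rm Re}\frac W{W^2+E^2}={\rm Re}\frac1{W-i|E|}+L(s),\qquad L(s)=\frac{2|E|\mu\omega}{(s-p)^2+4\mu^2\omega^2},\tag{14}
$$

with $p=\mu^2-E^2-\omega^2$. The first term in the bracket of Eq. (10) is $\frac12{\rm sgn}(E)L(0)$.

Since ${\rm Im}\,W<0$, we have $|W-i|E||\ge|W|$. The first and second $s$-derivatives of $(W-i|E|)^{-1}$ are therefore $O(|W|^{-3})$ and $O(|W|^{-5})$. The same holds for the regulator terms, because $\Lambda>\mu$. In each case $|W|^2\ge c(|s-s_0|+\omega)$ for some real $s_0$.

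For these terms the Landau sum is a trapezoidal rule with error $O(\min\{b\omega^{-1/2},b^2\omega^{-3/2}\})$. For a decreasing positive function, $T\sum_{\omega>0}$ is at most $1/\pi$ times the integral, so the total error is $O(b^{3/2})$. We obtain

$$
K(E)=K_0(E)-\frac{N_c}{2\pi}\sum_fT\sum_{\omega>0}X^f_\omega+O(T+b^{3/2}),\tag{15}
$$

$$
X^f_\omega=b_f\Big[\sum_{n\ge1}L(nb_f)+\theta(E)L(0)\Big]-\int_0^\infty L\,ds .
$$

We estimate the last sum in two ways.

*A bound for all $E$.* The function $L$ has a single maximum, so $X^f_\omega\le b_f\max_{n\ge0}L(nb_f)$. Let $d(E)=\mu^{-1}\min_{n\ge0}|\mu^2-E^2-nb_d|$. If $\omega>\mu$ or $|E|>2\mu$, the maximum is $L(0)\le C/(1+\omega^2)$. Otherwise it is at most $v/2\omega$, and at most $C\omega/d^2$ when $\omega\le d/2$. Summing over $\omega$ gives

$$
K(E)\ge K_0(E)-\frac{N_cbv}{4\pi^2}\log_+\frac{\mu}{\max(T,d)}-C(T+b).\tag{16}
$$

The logarithm is large near the *Fermi points*

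$$
E=\mu,\qquad E=\pm\sqrt{\mu^2-nb_d}\quad(1\le n<\mu^2/b_d).
$$

At a Fermi point one of the terms $L(nb_f)$ in $X^f_\omega$ behaves as $v/2\omega$ for small $\omega$. The other terms are positive and $\int L\,ds\le\pi|E|$, while $X_\omega^f\ge-b_fL(0)$ for $\omega>\mu$. Hence $K\to-\infty$ there as $T\to0$. These are the singularities of Refs. [11,12].

*A sharp formula for $\delta\le v\le1-\delta$ and $T\le b^2$,* with $\delta>0$ fixed. We extend the sum in $X^f_\omega$ to all integers and the integral to the whole line. The trapezoidal error on $s\le0$ is at most $\frac18b_f^2\int_{-\infty}^0|L''|\,ds\le Cb^2/(1+\omega)^2$. Poisson summation then gives

$$
X^f_\omega=2\pi|E|\sum_{k\ge1}\cos\frac{2\pi kp}{b_f}\,e^{-4\pi k\mu\omega/b_f}+\frac{b_f}2{\rm sgn}(E)L(0)+O\Big(\frac{b^2}{(1+\omega)^2}\Big).
$$

Dropping $\omega^2$ from $p$ changes the cosine by at most $2\pi k\omega^2/b_f$, and this sums to $O(b^2)$. The sum over $\omega$ is then geometric. Also $T\sum_\omega L(0)=\frac1{2\pi}{\rm artanh}\,v+O(T)$. The result is

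$$
K(E)=K_0(E)-\frac{N_c}{8\pi^2}\sum_fb_f\Big[v\sum_{k\ge1}\frac{\tau_f\cos2\pi kx_f}{\sinh k\tau_f}+{\rm sgn}(E)\,{\rm artanh}\,v\Big]+O(b^{3/2}),\tag{17}
$$

where $x_f=(\mu^2-E^2)/b_f$ and $\tau_f=4\pi^2\mu T/b_f$.

The sum over $k$ is largest for integer $x_f$, where it equals $\log(2e^{\gamma_E}/\tau_f)+O(\tau_f)$. To see this, subtract $\sum_ke^{-k\tau_f}/k$ and use $\int_0^\infty(1/\sinh t-e^{-t}/t)\,dt=\log2+\gamma_E$.

Since $x_d=2x_u$, every Fermi point of the $u$ quark is also one of the $d$ quark. We call these *common* Fermi points. Define

$$
T_*(E)=\frac{2^{2/3}e^{\gamma_E}}{3\pi^2}\,\frac b\mu\left(\frac{\mu+E}{\mu-E}\right)^{1/2v}\exp\left[-\frac{4\pi^2K_0(E)}{N_c\,b\,v}\right].\tag{18}
$$

Equation (17) then implies

$$
K(E)\ge\frac{N_cbv}{4\pi^2}\Big[\log\frac T{T_*(E)}+O(b^{1/2})\Big],\tag{19}
$$

with equality at the common Fermi points.

## IV. Thermodynamics and analytical results

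Throughout this section $T>0$ and $B\ne0$, and minima are taken over the backgrounds of Sec. II.

### Order of the transition

**Result 1.** *Let $m_\sigma\ge2m_q$ and $K_{\min}=\inf_EK(E)$. If $K_{\min}\ge0$, the only minimizer is $\Delta=0$. If $K_{\min}<0$, chiral symmetry is broken. As a point with $K_{\min}=0$ is approached, $\rho\to0$ uniformly over all backgrounds with $\mathcal V\le\mathcal V_0$, and $\mathcal V_0-\inf\mathcal V=o(|K_{\min}|)$.*

The first statement follows from Eq. (9), because $\ell\ge0$ and the zeros of $K$ are isolated. The second follows from Eq. (11) at small $M$.

For the third, Eqs. (5) and (6) give, for any $\eta>0$,

$$
\mathcal V-\mathcal V_0\ge\eta\rho-\frac2\pi\sqrt{2\rho}\int(\eta-K)_+\,dE .\tag{20}
$$

So $\mathcal V\le\mathcal V_0$ implies $\sqrt\rho\le(2\sqrt2/\pi\eta)\int(\eta-K)_+dE$. Take $\eta$ small and approach the boundary. The limit of the right side is at most $2\sqrt2/\pi$ times the measure of the set $\{K<\eta\}$ at the boundary point. This measure tends to zero with $\eta$, so $\rho\to0$. Finally, $\mathcal V-\mathcal V_0\ge K_{\min}\rho$. There is thus no jump in the order parameter and no latent heat.

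Omitting the vacuum fluctuations means subtracting from $K$ its quark term at $T=\mu=0$. The new kernel is analytic for $E\neq0$, positive at large $|E|$, and tends logarithmically to $+\infty$ at $E=0$. The argument above applies unchanged. The parameters of Ref. [3], $\lambda=222$ and $g=3.2258$, have $\lambda>12g^2$, so $\kappa>0$. The first-order line found there is therefore replaced by a continuous transition to a modulated state. For a constant condensate it had to be first order, since $K(0)=+\infty$.

With vacuum fluctuations, a second-order line for constant condensates is given by $K(0)=0$. The odd term in Eq. (10) gives $K'(0)<0$ for $\mu>0$. That line therefore lies strictly inside the broken phase, in agreement with Ref. [9].

### Critical temperature in a weak field

Assume that the symmetric phase is strictly stable at $T=B=0$:

$$
\inf_EK_0(E)>0 .\tag{21}
$$

Define

$$
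c_*=\min_{0<E\le\mu}\frac{K_0(E)}{v}.\tag{22}
$$

The ratio diverges as $E\to0$, and its slope tends to $+\infty$ as $E\to\mu$. Every minimizer therefore lies strictly between $0$ and $\mu$. Let $E_*=v_*\mu$ be the largest one. Then

$$
0<v_*<1,\qquad c_*<K_0(\mu).\tag{23}
$$

**Result 2.** *Let $m_\sigma\ge2m_q$ and $0<\mu<\Lambda$, and assume Eq. (21). As $B\to0$,*

$$
\boxed{\;T_c=\big[1+o(1)\big]\,\frac{2^{2/3}e^{\gamma_E}}{3\pi^2}\,\frac{|eB|}\mu\left(\frac{1+v_*}{1-v_*}\right)^{1/2v_*}\exp\left[-\frac{4\pi^2c_*}{N_c|eB|}\right].\;}\tag{24}
$$

*Precisely, there is a $T_1>0$ independent of $B$ with the following property. For each $\epsilon>0$ and all sufficiently small $b$, the symmetry is broken for $T<(1-\epsilon)T_*(E_*)$ and restored for $(1+\epsilon)T_*(E_*)<T<T_1$.*

By Result 1 we need only the sign of $K_{\min}$. There is a common Fermi point $E$ within $O(b)$ of $E_*$. Since $K_0/v$ is stationary at $E_*$, it equals $c_*+O(b^2)$ at this point, and $T_*(E)/T_*(E_*)\to1$. The equality in Eq. (19) gives $K(E)<0$ for $T<(1-\epsilon)T_*(E_*)$.

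For the converse, put $\eta=\frac12\inf K_0$. If $T_1$ and $b$ are small, Eq. (16) gives $K\ge\eta$ for $b^2\le T<T_1$. It remains to treat $(1+\epsilon)T_*(E_*)<T<b^2$. There are three ranges of $E$.

* For $v\ge1+\delta$, the logarithm in Eq. (16) is bounded, so $K>0$.
* For $v\le\delta$ or $|v-1|\le\delta$, Eq. (16) gives $K\ge K_0-c_*v-O(b\log b)$. By Eqs. (21) and (23) this is positive if $\delta$ is small.
* For $\delta\le v\le1-\delta$, we use Eq. (19). The factor $[(1+v)/(1-v)]^{1/2v}$ is continuous and increasing, and $K_0/v>c_*$ for $v>v_*$. Hence $\sup_ET_*(E)=[1+o(1)]T_*(E_*)$ on this range, and $K>0$.

This proves Eq. (24).

The level responsible has index $n\simeq\mu^2(1-v_*^2)/b_f$, which diverges as $B\to0$. The lowest Landau level is never the leading instability in this limit. By Eqs. (16) and (23), the mode at its nesting wave number $2\mu$ becomes unstable only at a temperature exponentially smaller than $T_c$.

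The constants become elementary at large cutoff. Beyond the Landau pole the bare $Z$ is negative and $K$ is unbounded below, which corresponds to the large-field instability noted in Ref. [3]. One must then restrict $\ell$ to a fixed window $|E|\le E_{\max}$, with $E_{\max}>\mu$. Results 1 and 2 hold with the same proofs when all infima over $E$ are taken in this window.

For $\Lambda\to\infty$, integrating $F$ gives $K_{\rm vac}=k_0+k_2E^2-(N_cN_f/4\pi^2)E^2\log4E^2$. We fix $k_0$ and $k_2$ from Eq. (11), using $\partial_M\mathcal V=0$ and $\partial_{E_0}^2\mathcal V=4f_\pi^2$ at $M=m_q$. Equation (13) then becomes $K_0/v=(N_cN_f\mu^2/4\pi^2)\,\phi(v)$, with

$$
\phi(v)=\frac{1-\mu_0^2/\mu^2}{v}+(a+2)v-(1+v)\log(1+v)+(1-v)\log|1-v| ,\tag{25}
$$

$$
\mu_0^2=\frac{m_q^2}2+\frac{\pi^2f_\pi^2m_\sigma^2}{N_cN_fm_q^2},\qquad a=\frac{8\pi^2f_\pi^2}{N_cN_fm_q^2}+\log\frac{m_q^2}{4\mu^2}.
$$

For $\mu>\mu_0$, the function $\phi$ is strictly convex on $(0,1)$. Its minimum $v_*$ is the unique root there of

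$$
v^2\left[a-\log(1-v^2)\right]=1-\mu_0^2/\mu^2 ,\tag{26}
$$

and the exponential in Eq. (24) is $\exp[-2\mu^2\phi(v_*)/|eB|]$.

For example, take $N_c=3$, $m_q=300$ MeV, $m_\sigma=600$ MeV, $f_\pi=93$ MeV and $\mu=400$ MeV. Then $\phi>0$ for $v\le1.5$, with $v_*\approx0.84$, $\phi(v_*)\approx0.11$ and $\phi(1)\approx0.28$. The lowest Landau level would give an exponent about 2.5 times too large.

### Ground state for $m_\sigma=2m_q$

We return to the finite cutoff and the full class of backgrounds. We use the following theorem of finite-gap theory [21,22]. *Given finitely many disjoint closed bounded intervals, there is a smooth quasi-periodic $\Delta$ for which their interiors are exactly the gaps of $H$, and for which $\ell$ vanishes on the spectrum.*

**Result 3.** *Let $\kappa=0$. There is a continuous function $w$ of compact support such that*

$$
w\ge0,\qquad Aw+K\ge0,\qquad w\,(Aw+K)=0 .\tag{27}
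$$

*The set $G=\{w>0\}$ is a finite union of intervals. The potential is minimized by the finite-gap backgrounds with these gaps, where touching intervals are merged, and*

$$
\min\mathcal V=\mathcal V_0-\frac2\pi\int w\,dE .\tag{28}
$$

*All minimizers have the same $\ell$. The pressure is continuously differentiable in $T$, $\mu$ and $b$, and $\rho$ is continuous.*

*(i) A barrier.* Choose $\eta>0$ and $R_0$ such that $K\ge\eta$ for $|E|\ge R_0$. Let $\beta\ge0$ be a smooth even bump supported in $[-1,1]$, with its maximum at $0$. Then $A\beta$ is bounded, is $O(E^{-2})$ at infinity, and is positive on some interval $[-\delta_0,\delta_0]$. Put

$$
\chi(E)=\epsilon_0\int_{R_1}^{R_2}\beta(E/R)\,dR,\qquad A\chi(E)=\epsilon_0\int_{R_1}^{R_2}(A\beta)(E/R)\frac{dR}R,
$$

with $R_1=R_0/\delta_0$. We have $A\chi\ge-C\epsilon_0$ everywhere, and $A\chi\ge c\,\epsilon_0\log(R_2/R_1)$ for $|E|\le R_0$. Taking first $\epsilon_0$ small and then $R_2$ large gives $A\chi+K\ge0$.

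*(ii) Existence of $w$.* Let $I=[-R_2-1,R_2+1]$. Minimize

$$
J(w)=\tfrac12(w,Aw)+\int Kw\,dE
$$

over nonnegative $w$ in the Sobolev space $H^{1/2}$ with support in $I$. This functional is strictly convex and coercive, so it has a unique minimizer.

Put $u=(w-\chi)_+$. Minimality gives $(u,Aw+K)\le0$, while $(u,A\chi+K)\ge0$. Hence $(u,Au)\le(u,A(w-\chi))\le0$, so $w\le\chi$.

Write $K=K_+-K_-$ with $K_\pm\ge0$. The function $w$ also minimizes $\frac12(w,Aw)+\int(K_+w_+-K_-w)\,dE$ with no sign constraint, because replacing $w$ by $w_+$ cannot raise this functional. Its Euler–Lagrange equation gives $-K\le Aw\le K_-$ inside $I$, with $Aw=-K$ where $w>0$.

For $|E|>R_2$ we have $w=\chi=0$. There $Aw\ge A\chi\ge-K$, and $Aw=O(E^{-2})$ at infinity. So Eq. (27) holds almost everywhere and $Aw$ is square integrable. Consequently $w'$ is square integrable and $w$ is continuous.

*(iii) Finitely many intervals.* This step adapts an argument used in Refs. [18,19]. The function

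$$
f(\zeta)=\frac1\pi\int\frac{w'(t)\,dt}{\zeta-t}
$$

has boundary values $Aw-iw'$ from the upper half-plane, in the $L^2$ sense. By Eq. (27), $(Aw+K)w'=0$ almost everywhere. Hence $Q=(f+K)^2$ has the real boundary values $(Aw+K)^2-w'^2$.

By Schwarz reflection, $Q$ is analytic across the real axis. It is positive at large $|E|$, so it has finitely many real zeros. Its square root $f+K$ is continuous up to the axis, so $Aw$ and $w'$ are continuous.

Where $Q>0$, we have $Aw+K>0$ and $w=0$. Where $Q<0$, the function $w$ is strictly monotone and hence positive. Thus $G$ is a finite union of intervals, and $Aw+K$ has only finitely many zeros outside $G$.

*(iv) The minimum.* Pair Eq. (7) with $w$. This is justified by first taking $y>0$ and then letting $y\to0$. Equation (9) becomes

$$
\mathcal V-\mathcal V_0=-\frac2\pi\int w\,dE+\frac2\pi\int(Aw+K)\,\ell\,dE+2\int w\,\mathcal N\,dE .\tag{29}
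$$

The last two terms are nonnegative. They vanish exactly when $\ell=0$ almost everywhere outside $G$ and $A\ell=1$ in $G$. The finite-gap backgrounds satisfy both conditions, which proves Eq. (28).

If two bounded functions $\ell$ satisfy these conditions, extend their difference harmonically and evenly to the plane. The extension is bounded and is harmonic across $G$. It vanishes at infinity and on the rest of the real axis, apart from finitely many points. By the maximum principle it is zero.

*(v) Differentiability.* Let the parameters converge to a given point. One barrier serves for all nearby parameters, so the optimal functions $\ell$ are supported in one interval $I$. Equations (5) and (6) then bound them uniformly.

Any weak limit satisfies $\ell\ge0$ and $A\ell\le1$, so Eq. (29) applies to $\frac2\pi\int K\ell\,dE$ for this limit. Passing to the limit in the optimality inequality shows that it is optimal. By (iv) it is the optimal $\ell$ of the limiting problem. Thus $\ell$ is weakly continuous in the parameters, and $\rho$ is continuous.

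For two parameter values, let $P=\frac\pi2(\min\mathcal V-\mathcal V_0)$. Optimality gives

$$
\int(K_2-K_1)\,\ell_2\,dE\le P_2-P_1\le\int(K_2-K_1)\,\ell_1\,dE .
$$

Hence $\partial P=\int\ell\,\partial K\,dE$ exists and is continuous. The free potential $\mathcal V_0$ is smooth for $T>0$, so this proves Result 3.

Entropy, baryon density and magnetization are therefore continuous at all $T>0$. The proof uses only the analyticity of $K$, its positivity at large $|E|$, and its differentiability in the parameters. In any NJL regularization for which Eq. (9) holds with such a kernel, first-order transitions at $T>0$ arise only from restricting the ansatz.

### The cascade

**Result 4.** *Let $\kappa=0$ and $0<\mu<\Lambda$, and assume Eq. (21). Fix $\epsilon,\delta>0$. For sufficiently small $b$ and $T<T_1$, the ground state has the following properties.*

*(a) The total width of its gaps is at most $e^{-c/b}$.*

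*(b) A common Fermi point $E$ with $\delta\le v\le1-\delta$ lies in a gap if $T<(1-\epsilon)T_*(E)$. It does not lie in a gap if $T>(1+\epsilon)T_*(E)$.*

*(c) At sufficiently low $T$, every Fermi point lies in a gap. There are then at least $2N$ gaps, where $N\simeq3\mu^2/2|eB|$ is the number of occupied $d$-quark levels with $n\ge1$.*

Outside $G$ the function $w$ is at its minimum, so $Aw\le0$ there. This has two consequences. First, $K\ge0$ outside $G$, so

$$
\{K<0\}\subset G .\tag{30}
$$

Second, $\int Aw\,dE=0$ implies $\int_GK\,dE=-\int_GAw\,dE\le0$. With $\eta=\frac12\inf K_0$, this gives

$$
\eta\,|G|\le\int(\eta-K)_+\,dE .
$$

By Eq. (16), the integrand vanishes unless $d(E)\le e^{-c/b}$, and it is at most $Cb\log(1/d)$. The set $\{d\le t\}$ has measure at most $C\sqrt t/b$. This proves (a), after decreasing $c$.

The first half of (b) follows from Eqs. (19) and (30).

For the second half, let $T>(1+\epsilon)T_*(E)$. Equation (16) then gives $K_-\le C$. At a point where $w$ takes its maximum $w_{\max}$,

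$$
C\ge Aw\ge\frac{w_{\max}}\pi\int_{t\notin G}\frac{dt}{(t-t_{\max})^2}\ge\frac{4w_{\max}}{\pi|G|},
$$

where $t_{\max}$ is the position of the maximum. So $w_{\max}$ is exponentially small.

On the interval $|t-E|\le b^2$, the function $\log T_*(t)$ varies by $O(b)$. Equations (16) and (19) therefore give $K(t)\ge c\,\epsilon b$ there. Choose a smooth $\vartheta\ge0$ that vanishes on $[-\frac12,\frac12]$ and equals one outside $[-1,1]$, and put

$$
u(t)=w(t)-w_{\max}\,\vartheta\big((t-E)/b^2\big).
$$

A positive maximum of $u$ would lie in $G$ and in $|t-E|<b^2$. At that point $Au\ge0$ and $Aw=-K$, so $K\le Cw_{\max}/b^2$. This contradicts $K\ge c\,\epsilon b$. Hence $u\le0$, and $w$ vanishes near $E$.

For (c), recall that $K\to-\infty$ at each Fermi point as $T\to0$, and apply Eq. (30). The $2N+1$ Fermi points are separated by at least $b_d/2\mu$, except possibly for the innermost pair. By (a), only that pair can share a gap. This proves Result 4.

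The cascade begins immediately below $T_c$. Near $E_*$ we have $K_0/v=c_*+O((E-E_*)^2)$, and the common Fermi points are spaced by $O(b)$. For any fixed $\theta<1$, part (b) therefore gives at least $c(\theta)\,b^{-1/2}$ gaps at all $T\le\theta T_c$.

A spiral has one gap, and the hybrid condensate of Ref. [10] has two. In this regime neither can be the ground state, except in a temperature window below $T_c$ whose relative width vanishes as $B\to0$.

Equation (18) also relates the two gaps of one level. Their opening temperatures obey

$$
\frac{T_*(-E)}{T_*(E)}=\left(\frac{1-v}{1+v}\right)^{1/v},\qquad E>0 .\tag{31}
$$

This ratio is independent of the couplings and of the cutoff. It comes entirely from the spectral asymmetry of the lowest Landau level.

## V. Summary and Outlook

We have written the large-$N_c$ effective potential in a magnetic field in the exact form (9), with all Landau levels included. For $m_\sigma\ge2m_q$ the symmetric phase is reached continuously at every field, whether or not vacuum fluctuations are kept. At high density and weak field, the critical temperature is given by Eq. (24).

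For $m_\sigma=2m_q$, and in the NJL model, the ground state is determined by the convex problem (27), and no first-order transition remains at $T>0$. In a weak field the Peierls instabilities of the different levels coexist. They produce a crystal with many gaps, which open at the temperatures (18).

These statements concern the chiral limit, classical mesons, and neutral condensates that vary only along the field. We have not excluded transverse modulations or charged-pion condensates. If those are allowed, or if $m_\sigma<2m_q$, Eq. (24) remains a lower bound on the critical temperature, because it exhibits an unstable mode.

For $m_\sigma>2m_q$ the last term in Eq. (9) is not determined by the spectrum, and first-order transitions inside the broken phase are not excluded. A nonzero current quark mass adds another term of this kind. Meson fluctuations may also affect the smallest gaps of the cascade. These questions remain open.

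## References

[1] J. O. Andersen, W. R. Naylor and A. Tranberg, Rev. Mod. Phys. **88**, 025001 (2016).

[2] V. Skokov, B. Friman, E. Nakano, K. Redlich and B.-J. Schaefer, Phys. Rev. D **82**, 034029 (2010).

[3] J. O. Andersen and R. Khan, arXiv:1105.1290.

[4] M. Ruggieri, L. Oliva, P. Castorina, R. Gatto and V. Greco, arXiv:1402.0737.

[5] D. Ebert, K. G. Klimenko, M. A. Vdovichenko and A. S. Vshivtsev, Phys. Rev. D **61**, 025005 (2000).

[6] D. Nickel, Phys. Rev. D **80**, 074025 (2009).

[7] S. Carignano, M. Buballa and B.-J. Schaefer, Phys. Rev. D **90**, 014033 (2014).

[8] I. E. Frolov, V. Ch. Zhukovsky and K. G. Klimenko, arXiv:1007.2984.

[9] T. Tatsumi, K. Nishiyama and S. Karasawa, Phys. Lett. B **743**, 66 (2015).

[10] K. Nishiyama, S. Karasawa and T. Tatsumi, arXiv:1505.01928.

[11] W. Gyory and V. de la Incera, arXiv:2203.14209.

[12] K. Deng, B. Feng, T. Wei and S. Yuan, arXiv:2611.11795.

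[13] M. Trescher, E. J. Bergholtz, M. Udagawa and J. Knolle, arXiv:1706.02306.

[14] E. D. Belokolos, Theor. Math. Phys. **45**, 1022 (1980).

[15] S. A. Brazovskii, I. E. Dzyaloshinskii and I. M. Krichever, Sov. Phys. JETP **56**, 212 (1982).

[16] G. Başar, G. V. Dunne and M. Thies, Phys. Rev. D **79**, 105012 (2009).

[17] I. M. Lifshitz and A. M. Kosevich, Sov. Phys. JETP **2**, 636 (1956).

[18] H. Lewy, J. Math. Mech. **17**, 861 (1968).

[19] P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin, J. Approx. Theory **95**, 388 (1998).

[20] R. Johnson and J. Moser, Commun. Math. Phys. **84**, 403 (1982).

[21] C. De Concini and R. A. Johnson, Ergodic Theory Dynam. Systems **7**, 1 (1987).

[22] F. Gesztesy and H. Holden, *Soliton Equations and Their Algebro-Geometric Solutions*, Vol. I (Cambridge University Press, 2003), Ch. 3.
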